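\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title[Second order regularity in two-phase problems]{Second order regularity of flat free boundaries in fully nonlinear two-phase problems, and its failure for concave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that flat free boundaries of two-phase problems governed by a uniformly elliptic operator of class $C^1$, with H\"older right hand side, are $C^{2,\gamma}$. No convexity is needed. Concavity cannot replace differentiability: in high dimension we construct a concave operator with arbitrarily flat free boundaries that are not $C^{1,1}$. The example comes from the failure of the Evans--Krylov theorem for the transmission problem with two concave operators.
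\end{abstract}
\maketitle

\section{Introduction and main results}

We study regularity beyond $C^{1,\gamma}$ for the free boundary of the two-phase problem
\begin{equation}\label{fb}
\begin{cases}
\F(D^2u)=f_\pm & \text{in } B_1^\pm(u),\\
(u_\nu^+)^2-(u_\nu^-)^2=1 & \text{on } F(u):=\p B_1^+(u)\cap B_1 .
\end{cases}
\end{equation}
Here $B_r^+(u)=B_r\cap\{u>0\}$, $B_r^-(u)=B_r\cap\{u\le0\}^\circ$, and $u_\nu^\pm$ are the inner normal derivatives of the positive and negative parts of $u$. The operator lies in the class $\mathcal E(\lambda,\Lambda)$, that is, $\F(0)=0$ and
$$\lambda\|N\|\le\F(M+N)-\F(M)\le\Lambda\|N\|\quad\text{for }N\ge0 .$$
We call $u$ \emph{$\delta$-flat} if $\{x_n\le-\delta\}\cap B_1\subset\{u\le0\}\subset\{x_n\le\delta\}$.

The theory originates with Caffarelli \cite{C1,C2}. De Silva, Ferrari and Salsa \cite{DFS2}, using the method of \cite{D,DFS1}, proved that flat free boundaries of Lipschitz solutions to \eqref{fb} are $C^{1,\gamma}$ for some small $\gamma$. In \cite{DFS3} they reached $C^{2,\gamma^*}$ for linear operators and listed the fully nonlinear case as open; see also the survey \cite{FLS}. Lipschitz continuity of solutions was later obtained by De Silva and Savin \cite{DS1}. Second order regularity is the step needed before the hodograph method of \cite{KNS} can be applied to a fully nonlinear operator. Our main result provides it for all differentiable operators.

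\begin{thm}[Flatness implies $C^{2,\gamma}$]\label{A}
Let $\F\in\mathcal E(\lambda,\Lambda)$ be of class $C^1$ and let $0<\gamma<1$. Let $u$ be a viscosity solution to \eqref{fb} with $Lip(u)\le L$ and $\|f_\pm\|_{C^{0,\gamma}(B_1)}\le L$. There are $\bar\delta>0$ and $C$, depending only on $n,\F,\gamma,L$, such that if $u$ is $\bar\delta$-flat, then $F(u)\cap B_{1/2}$ is a graph with $C^{2,\gamma}$ norm at most $C$. At each point $x_0$ of this graph, each phase of $u$ has a second order expansion with error $C|x-x_0|^{2+\gamma}$.
\end{thm}

In view of the Evans--Krylov theorem, one expects the same conclusion, with a small exponent, for concave operators that are not differentiable. This is false.

\begin{thm}[Flatness does not imply $C^{1,1}$]\label{B}
Let $n\ge173$. There are $\lambda,\Lambda,L$ and a concave $\F\in\mathcal E(\lambda,\Lambda)$ with the following property. For every $\delta>0$, problem \eqref{fb} has a $\delta$-flat viscosity solution with $Lip(u)\le L$ and $f_+=f_-$ a constant in $(0,\delta)$, whose free boundary contains the origin and is not $C^{1,1}$ there.
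\end{thm}

The obstruction lies in the linearization of \eqref{fb}, which is the transmission problem
\begin{equation}\label{TP}
\F^\pm(D^2w)=0\quad\text{in }\{\pm x_n>0\},\qquad w_n^+-b\,w_n^-=0\quad\text{on }\{x_n=0\},
\end{equation}
where $w_n^\pm$ are the one-sided derivatives in the direction $e_n$. Its solutions are $C^{1,\gamma}$ from each side \cite{DFS2}. For concave operators, $C^{2,\gamma}$ estimates are known when $b=0$ \cite{MS}, and when $b=1$ and the two operators are equal \cite{SCS} or sufficiently close \cite{HT}. De Silva and Savin \cite{DS2} point out that an Evans--Krylov theorem is not known for the transmission problem. We show that the closeness assumption of \cite{HT} cannot be dropped.

\begin{thm}\label{C}
Let $n\ge173$. For every small $\mu>0$ there are concave, uniformly elliptic operators $\F^\pm$, homogeneous of degree one, such that \eqref{TP} with $b=1$ has a nonzero solution $w\in C^1(\R^n)$ homogeneous of degree $2-\mu$.
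\end{thm}

The proof of Theorem \ref{A} is an improvement of flatness at second order, in the spirit of \cite{DFS3} and of Savin's small perturbation theorem \cite{S}. The iteration can start without convexity because solutions have second order expansions on a flat boundary. Silvestre and Sirakov \cite{SS} combined these two ideas for the Dirichlet problem.

For Theorems \ref{B} and \ref{C} we first build a function and then read the operator off its Hessians, as Nadirashvili and Vl\u adu\c t \cite{NV} did for nonconvex equations. One building block is modeled on the known solutions of degree one, of the form (quadratic)$/|x|$, to nondivergence equations in $\R^4$; see \cite{HNY}.

The paper is organized as follows. Section 2 collects definitions and known estimates. Section 3 treats the linearized problem, and Section 4 the improvement of flatness. Section 5, which is independent of these, constructs a singular solution of \eqref{TP}. The theorems are proved in Section 6.

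We close with the limits of these results. The constant $\bar\delta$ depends on the modulus of continuity of $D\F$, which deteriorates under blow-up. Thus Theorem \ref{A} does not give $C^{2,\gamma}$ regularity for every Lipschitz free boundary. We have not tried to lower the dimension $173$. Our examples also do not decide the special case $\F^+=\F^-$, $b\ne1$ of \eqref{TP}.

\section{Preliminaries}

\begin{defn}
A continuous function $u$ is a viscosity solution to \eqref{fb} if the two equations hold in the viscosity sense and the following is true. Let $v$ be $C^2$ on each side of its $C^2$ free boundary, with $v_\nu^+\ne0$. If $v$ touches $u$ from below (resp. above) at a point of $F(u)\cap F(v)$, then $(v_\nu^+)^2-(v_\nu^-)^2\le1$ (resp. $\ge1$) there.
\end{defn}

We write $u_\pm$ for the restrictions of $u$ to the closures of the two phases, and $\M^\pm$ for the Pucci operators with constants $\lambda/n,\Lambda$. The class $\mathcal S(C)$ consists of the functions with $\M^+(D^2w)\ge-C$ and $\M^-(D^2w)\le C$. The difference of two solutions of the same equation lies in $\mathcal S(0)$. We use the following results, in which $\gamma_0\in(0,\gamma)$ is small.

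\smallskip
(R1) \cite{LZ,CC} Let $w\in\mathcal S(1)$ be bounded, with $C^{1,\gamma_0}$ data on a $C^{1,\gamma_0}$ portion of the boundary. Then $w$ is pointwise $C^{1,\gamma_0}$ on that portion, with estimates. If $|\mathcal G(D^2w)|\le1$ for some $\mathcal G\in\mathcal E(\lambda,\Lambda)$, then $w$ is $C^{1,\gamma_0}$ up to that portion.

(R2) \cite{SS,LZ} Let $\F(D^2w)=f\in C^{0,\gamma_0}$ in a half ball, with $w=0$ on $\{x_n=0\}$. Then $|w-P|\le C|x|^{2+\gamma_0}$ for a quadratic polynomial $P$ with bounded coefficients, vanishing on $\{x_n=0\}$, with $\F(D^2P)=f(0)$.

(R3) \cite[Theorem 1.1]{DFS2} together with (R1). If $u$ is as in Theorem \ref{A} and $\bar\delta$ is small, then in $B_{3/4}$ we have $\{u>0\}=\{x_n>g(x')\}$. The $C^{1,\gamma_0}$ norms of $g$ and $u_\pm$ are bounded in terms of $n,\lambda,\Lambda,L$, and the free boundary condition holds pointwise.

(R4) \cite[Theorem 3.2]{DFS2} If $\F^\pm\in\mathcal E(\lambda,\Lambda)$ and $0\le b\le1$, bounded viscosity solutions of \eqref{TP} are $C^{1,\gamma_0}$ from each side, with estimates independent of $b$. They satisfy the transmission condition pointwise.

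\section{The linearized problem}

We need a smoothness estimate for the limiting problem and a H\"older estimate for the approximating ones.

\begin{lem}\label{linear}
Let $L_\pm\in\mathcal E(\lambda,\Lambda)$ be linear and $0\le\theta\le1$. Suppose that $L_-\chi=0$ in $B_{1/2}\cap\{x_n<0\}$, with $\chi=0$ on $\{x_n=0\}$. Suppose that in $B_{1/2}$, in the viscosity sense,
$$L_\pm\Phi=0\ \text{ in }\{\pm x_n>0\},\qquad \Phi_n^+-\theta^2\Phi_n^-=\theta\chi_n\ \text{ on }\{x_n=0\}.$$
If $|\Phi|,|\chi|\le3$, then in a ball $B_c$ the one-sided $C^3$ norms of $\Phi$ and $\chi$ are at most $C$, where $c,C$ depend only on $n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
By reflection, $\chi$ is analytic up to $\{x_n=0\}$ with uniform bounds. The Cauchy--Kovalevskaya theorem gives a solution of $L_+\tilde\chi=0$ near $0$ with Cauchy data $(0,\chi_n)$. Subtracting $\theta\tilde\chi$ from $\Phi$ in $\{x_n>0\}$, we obtain a solution of \eqref{TP} with linear operators. By (R4) it is classical, so its tangential difference quotients are solutions too. Iterating (R4) bounds all tangential derivatives in $C^{1,\gamma_0}$, and the equations bound the remaining derivatives.
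\end{proof}

\begin{lem}\label{holder}
Given $c_0>0$, there is $\eta>0$ with the following property. Let $\Gamma$ be a graph through $0$ with Lipschitz constant at most $\eta$. Let $\Phi\in C(B_1)$ satisfy $|\Phi|\le3$ and, away from $\Gamma$,
$$\M^+(D^2\Phi)+|\nabla\Phi|\ge-1,\qquad \M^-(D^2\Phi)-|\nabla\Phi|\le1 .$$
Suppose that $e(x)\cdot\nabla\psi\le C_0$ (resp. $\ge-C_0$) whenever a smooth $\psi$ touches $\Phi$ from below (resp. above) at $x\in\Gamma$. Here $|e(x)-ce_n|\le\eta$ for some $c\in[c_0,1]$. Then $\Phi$ has a H\"older estimate in $B_{3/4}$ depending only on $n,\lambda,\Lambda,c_0,C_0$.
\end{lem}

\begin{proof}
We argue as in \cite[Section 3]{DFS2}. After rescaling around a point of $\Gamma$, the inhomogeneous terms are as small as we like. It suffices to show that $0\le\Phi\le1$ and $\Phi(\bar x)\ge1/2$, with $\bar x=e_n/5$, imply $\Phi\ge c'$ in $B_{1/3}$. By the Harnack inequality, $\Phi\ge c_1$ in $B_{1/20}(\bar x)$. For $p$ large, $\psi=c_2(|x-\bar x|^{-p}-(3/4)^{-p})$ is a strict subsolution in $B_{3/4}(\bar x)\setminus B_{1/20}(\bar x)$, and $e\cdot\nabla\psi\ge c_3$ on $\Gamma$. Hence $\Phi\ge\psi$ in this annulus.
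\end{proof}

\section{Improvement of flatness}

Assume that $0\in F(u)$. Let $\pi=(G,l)$, where $G(x')$ is a polynomial of degree at most two with $G(0)=0$, and $l(x')$ is affine. Set
$$d=x_n-G,\qquad l_-=l,\qquad l_+=\sqrt{l^2+(1+|\nabla G|^2)^{-1}},\qquad V_\pm=l_\pm d+c_\pm d^2 ,$$
where the constants $c_\pm$ are determined by $\F(D^2V_\pm(0))=f_\pm(0)$. They are locally Lipschitz functions of $\pi$. The pair $V_\pm$ satisfies the free boundary condition exactly on $\{d=0\}$. We say that $\pi$ \emph{$\eps$-approximates $u$ at scale $r$} if $|u_\pm-V_\pm|\le\eps r^2$ in $B_r^\pm(u)$.

\begin{lem}[Improvement of flatness]\label{improve}
Let $\F,f_\pm$ be as in Theorem \ref{A}, and let the conclusions of (R3) hold in $B_{1/4}$. Given $M$, there are $\rho,\eps_0\in(0,1/4)$ and $C_0$ with the following property. Suppose that $\pi$ $\eps$-approximates $u$ at scale $r$, and that
$$|\pi|\le M,\qquad |\nabla G(0)|\le\eps_0,\qquad \eps\le\eps_0,\qquad r^\gamma\le\eps_0\eps .$$
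Then some $\tilde\pi$ $\rho^\gamma\eps$-approximates $u$ at scale $\rho r$, and $|\tilde G-G|+r|\tilde l-l|\le C_0\eps r^2$ for $|x'|\le r$.
\end{lem}

\begin{proof}
The constants $\rho,C_0$ are fixed in Step 3. Suppose that the lemma fails along a sequence with $\eps_0\to0$. We omit the index and pass to subsequences freely. We may assume that $\pi$ and $f_\pm(0)$ converge.

\smallskip
\textbf{Step 1 -- Compactness.} On $F(u)\cap B_r$ we have $|V_+|\le\eps r^2$, hence $|d|\le C\eps r^2$. So $\Gamma=r^{-1}F(u)$ tends to $\{x_n=0\}$ in $C^{1,\gamma_0}$. Since $u_-\le0$, we have $l(0)\ge-Cr$. Let
$$\beta=\lim l(0)\ge0,\qquad \alpha=\sqrt{1+\beta^2},\qquad \theta_0=\beta/\alpha<1 .$$
By (R3), $\nabla u_+\to\alpha e_n$ and $\nabla u_-\to\beta e_n$ uniformly in $B_r$. The functions
$$\varphi_\pm(x)=\frac{(u_\pm-V_\pm)(rx)}{\eps r^2}$$
are bounded by $1$ and solve $\eps^{-1}[\F(D^2V_\pm(rx)+\eps D^2\varphi_\pm)-f_\pm(rx)]=0$. Since $\F\in C^1$ and $r^\gamma/\eps\to0$, these operators converge locally uniformly to linear operators $L_\pm$.

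On $\Gamma$ we have $\varphi_-=\theta\varphi_+$, where $\theta(x)=\frac{l_-+c_-d}{l_++c_+d}(rx)$. Note that $\theta=\theta(0)+O(r)$ in $C^2$. Let $H(p,q)=|p|^2(1-q^2/p_n^2)$. On $F(u)\cap B_r$,
$$H(\nabla u_+,\p_nu_-)=1,\qquad H(\nabla V_+,\p_nV_-)=1+O(\eps r^2).$$
Subtracting and dividing by $2\alpha\eps r$, we find
\begin{equation}\label{bc}
\ell\cdot\nabla\varphi_+-b\,\p_n\varphi_-=O(r)\quad\text{on }\Gamma .
\end{equation}
Here $\ell\to e_n$ and $b\to\theta_0$ uniformly, and $b$ is a bounded positive multiple of $(\p_nu_-+\p_nV_-)(rx)$.

Let $D$ be the part of $B_{7/8}$ below $\Gamma$. Let $\varphi^*$ be the extension of $\varphi_+|_\Gamma$ that is independent of $x_n$. Let $\chi$ solve the same equation as $\varphi_-$ in $D$, with $\chi=\varphi_--\theta\varphi^*$ on $\p D$. Then $\chi=0$ on $\Gamma$, so by (R1) the functions $\chi$ converge in $C^1$ in $B_{3/4}$. Moreover $\varphi_--\chi\in\mathcal S(0)$ and $|\varphi_--\chi|\le\max|\theta|$. We define a continuous function $\Phi$ that equals $\varphi_+$ above $\Gamma$, distinguishing two cases.

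\emph{Non-degenerate case: $l(0)/r\to\infty$.} Here $\theta/\theta(0)\to1$ in $C^2$ and $b\ge0$. Set $\Phi=(\varphi_--\chi)/\theta$ in $D$. It is bounded by $2$ and satisfies the Pucci inequalities up to errors $o(1)(1+|\nabla\Phi|)$. By \eqref{bc},
\begin{equation}\label{bc2}
\ell\cdot\nabla\Phi^+-b'\,\Phi_n^-=b\,\chi_n+o(1)\quad\text{on }\Gamma\cap B_{3/4},\qquad 0\le b'\to\theta_0^2 ,
\end{equation}
where $b'=b\theta$ and $\Phi^\pm$ are the restrictions of $\Phi$ to the two sides.

\emph{Degenerate case: $l(0)/r$ is bounded.} Here $\theta=O(r)$ and $|u_-|\le Cr^2$ in $B_r$. By (R1), $|\nabla u_-|\le Cr$ on $F(u)\cap B_{3r/4}$. Thus $b=O(r)$ and $b\,\p_n\varphi_-=O(r/\eps)\to0$. In $D$, let $\Phi$ solve $\M^+(D^2\Phi)=0$ with boundary data $\varphi^*$. Then \eqref{bc2} holds with $b'=0$.

In both cases Lemma \ref{holder} applies, with $e=\ell-b'e_n$. So $\Phi$ converges uniformly in $B_{1/2}$. We keep the same names for the limits. They satisfy $\varphi_+=\Phi^+$, $\varphi_-=\chi+\theta_0\Phi^-$, and $L_\pm\varphi_\pm=L_-\chi=0$.

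\smallskip
\textbf{Step 2 -- Limiting solution.} We claim that $\Phi_n^+-\theta_0^2\Phi_n^-=\theta_0\chi_n$ in the viscosity sense. Let $P(x)+px_n^+-qx_n^-$, with $P$ quadratic, touch $\Phi$ from below at $x_0\in\{x_n=0\}$. After changing $p,q$ slightly, we may assume that the contact is strict and that $\M^-(D^2P)>0$.

Write $\Gamma=\{x_n=g_r(x')\}$. Let $h$ solve $\M^-(D^2h)=0$ on each side of $\Gamma$, with boundary data $p(x_n-g_r)$ above and $q(x_n-g_r)$ below. By (R1), $h$ tends to $px_n^+-qx_n^-$ in $C^1$ from each side. Along the sequence, $\Phi-P-h$ has local minima at points tending to $x_0$. These points lie on $\Gamma$, because $P+h$ is a strict subsolution elsewhere. Now \eqref{bc2} gives the required inequality in the limit. Contact from above is symmetric.

If $\theta_0>0$, then $L_-\Phi^-=0$. If $\theta_0=0$, a barrier shows that a test function touching $\Phi^+$ alone extends to one touching $\Phi$, with $|q|$ large. So $\Phi^+$ solves the Neumann problem, and we may replace $\Phi^-$ by a solution of $L_-\Phi^-=0$ with the same boundary values. In both cases Lemma \ref{linear} bounds $\varphi_\pm$ in $C^3$ near $0$, and
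$$\varphi_-=\theta_0\varphi_+,\qquad \p_n\varphi_+=\theta_0\,\p_n\varphi_-\quad\text{on }\{x_n=0\},\qquad \varphi_\pm(0)=0 .$$

\textbf{Step 3 -- Contradiction.} By these relations, the second order Taylor polynomials of $\varphi_\pm$ have the form
$$T_+=-\alpha\dot G+\theta_0\dot l\,x_n+\dot c_+x_n^2,\qquad T_-=-\beta\dot G+\dot l\,x_n+\dot c_-x_n^2 .$$
Here $\dot G(x')$ is quadratic with $\dot G(0)=0$, $\dot l(x')$ is affine, and $\dot c_\pm$ are determined by $L_\pm T_\pm=0$. The bound on $\dot G,\dot l$ fixes $C_0$. Set
$$\tilde G=G+\eps r^2\dot G(\cdot/r),\qquad \tilde l=l+\eps r\,\dot l(\cdot/r).$$
From the definition of $V_\pm$, the functions $(\tilde V_\pm-V_\pm)(rx)/(\eps r^2)$ converge in $C^2$ to polynomials of the above form. The limits are annihilated by $L_\pm$, since $\F(D^2\tilde V_\pm(0))=\F(D^2V_\pm(0))$. So they equal $T_\pm$, and
$$|u_\pm-\tilde V_\pm|\le(C\rho^3+o(1))\eps r^2\quad\text{in }B_{\rho r}^\pm(u).$$
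This is a contradiction if $2C\rho^3\le\rho^{2+\gamma}$.
\end{proof}

\section{A singular solution of the transmission problem}

The notation of this section is independent of the previous ones. Let $k=86$ and $n=2k+1=173$. Write
$$x=(y,z,t)\in\R^k\times\R^k\times\R,\qquad s=|y|^2,\qquad \tau=|z|^2,\qquad J(y,z,t)=(z,y,-t).$$
Let $\Sp$ be the unit sphere, $\Sp^+=\Sp\cap\{t\ge0\}$, and $A:M=\operatorname{tr}(AM)$.

We call $x_0$ an \emph{$\eta$-minimum} of $E$ on a subset of $\Sp$ if there is $\xi\in\R^n$, $|\xi|\le\eta$, such that $E(x)-E(x_0)\ge\xi\cdot(x-x_0)$ on that subset. When functions are added, the constants $\eta$ add. Since $|x-x_0|^2=-2x_0\cdot(x-x_0)$ on $\Sp$, the following facts hold on spheres and hemispheres.
\begin{itemize}
\item[(M1)] If $|\nabla E|\le\eta$ and $D^2E\ge-\eta$, then every point is a $C\eta$-minimum.
\item[(M2)] If $x_0$ is an $\eta$-minimum in $B_d(x_0)$ and $E\ge E(x_0)-\eta$ elsewhere, then $x_0$ is a $C_d\eta$-minimum.
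\end{itemize}
The goal of the section is the following statement.

\begin{prop}\label{key}
There are $\kappa,\eps>0$, a compact convex set $\A$ of positive definite matrices, and $u\in C^1(\R^n)$ with the following properties.
\begin{itemize}
\item[(a)] $u\circ J=u$ and $u=Q\log|x|+u_2$, where $Q=s+\tau-\eps^{-2}t^2$ and $u_2$ is homogeneous of degree two and smooth in $\{t\ge0\}\setminus\{0\}$.
\item[(b)] Every $A\in\A$ satisfies $A_{nn}=1$, $A:D^2Q=0$ and $A:D^2(s-\tau)\ge1$.
\item[(c)] For all $x_0\in\Sp^+$ and $|\xi|\le\kappa$, there is $A\in\A$ such that $x_0$ is a $\frac\kappa2$-minimum of $A:D^2u-\xi\cdot x$ on $\Sp^+$.
\end{itemize}
\end{prop}

Up to a factor, $A$ will be close to $\operatorname{diag}(\Sigma,0,\eps^2)$, where $\Sigma$ has trace one and $\Sigma y_0=0$. Thus the upper operator hardly diffuses in $z$, and the lower one hardly diffuses in $y$. We take $u=v+w+\delta W$. The terms $v$ and $w$ produce the minimum among the points with $y$ parallel to $y_0$. The term $W$ produces it in the other directions.

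\subsection{Quadratic forms}
Write $y=(y^1,y^2,y^3)\in\C^{24}\times\C^{13}\times\C^6$ and $y^1=(a,c)\in\C^2\times\C^{22}$. We use three families of forms.
\begin{itemize}
\item $P(y)\in\R^{k+1}$ consists of $87$ of the $88$ real coordinates of the matrix $2ac^*$.
\item $P_0(y)=|a|^2-|c|^2$.
\item $P'(y)\in\R^n$ has as components distinct real or imaginary parts of products $y^i_p\bar y^i_q$, with $p<q$ and $i=2,3$. The $26$ components in the positions of $y^2$ are taken from $y^3$, which offers $30$. The other $147$ are taken from $y^2$, which offers $156$.
\end{itemize}
Note that $|P(y)|,|P_0(y)|\le|y|^2$. For a form $q$, put $q[\Sigma]=\frac12\Sigma:D^2q$. For a unit vector $\omega\in\R^k$, let $\Sp_\omega=\{x\in\Sp:y\in\R\omega\}$. Let $\mathcal D_\omega$ be the set of real $k\times k$ matrices $\Sigma\ge0$ that are block diagonal for $(y^1,y^2,y^3)$, have trace one, and satisfy $\Sigma\omega=0$.

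Let $\Sigma\in\mathcal D_\omega$. By the choice of $P'$, we have $\Sigma:D_y^2(P'(y)\cdot x)=2P'[\Sigma]\cdot x$, and the same holds if the coordinates of $x$ are given weights. If $N$ depends on $y$ only through $s$, then for every smooth $q$,
\begin{equation}\label{prod}
\Sigma:D_y^2(qN)=N\,\Sigma:D_y^2q+2qN_s\quad\text{on }\Sp_\omega .
\end{equation}

\begin{lem}\label{forms}
Let $\K$ be the convex hull of $\{(P,P_0,P')(e):|e|=1\}$. For each $\omega$, every point of $\K$ equals $(P,P_0,P')[\Sigma]$ for some $\Sigma\in\mathcal D_\omega$. The origin is interior to $\K$, and the gauge of $\K$ satisfies $\|(b,b_0,0)\|_\K\le\sqrt{2|b|^2+b_0^2}$.
\end{lem}

\begin{proof}
Each form depends on one block and is invariant under a change of phase. Given $e$, change the phases so that $e^i\perp\omega^i$ in the real sense, and take $\Sigma=\sum e^i\otimes e^i$. The first claim follows by convexity. The second holds because the forms are traceless and linearly independent.

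For the last, regard $b$ as a $2\times22$ complex matrix, with singular value decomposition $\sum_{i=1}^2\sigma_ia_ic_i^*$. Then $\sigma:=\sigma_1+\sigma_2\le\sqrt2|b|$. Choose real $p,q$ with $(p+iq)^2=b_0+i\sigma$. At $y=((pa_i,qc_i),0,0)$ we have $2ac^*=\sigma a_ic_i^*$, $P_0=b_0$ and $|y|^2=\sqrt{b_0^2+\sigma^2}$. Average these two values with the weights $\sigma_i/\sigma$.
\end{proof}

\subsection{A slowly saturating profile}
Fix a smooth nonincreasing function $m$ on $(-\infty,2]$ that equals $1$ exactly on $(-\infty,1]$ and vanishes only at $2$. For small $\nu>0$, let $\mu(\varrho)=m(\nu\log\varrho)$. Let $\phi(\ell)$ solve $\phi'=\mu(\phi)\phi$, with $\phi=e^\ell$ for $\ell\le1/\nu$. As $\ell\to\infty$, $\phi$ increases to $\phi_\infty=e^{2/\nu}$ and its derivatives tend to zero. Write $\langle\zeta\rangle=\sqrt{1+|\zeta|^2}$.

\begin{lem}\label{profile}
For small $\nu$ there is a smooth even function $\Theta$ with the following property, in any dimension. For $|p|\le1$, set
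$$G_p(\zeta)=\Theta(|\zeta|)-\mu(|\zeta|)\,p\cdot\zeta,\qquad |\zeta|\le\phi_\infty .$$
Then $G_p-\frac1{100}\langle\zeta\rangle$ is convex and $|\nabla G_p|\le1.05$. Also $|\nabla G_p+p|\le0.03$ for $|\zeta|\le8$. Finally, $g=e^{-\ell}\phi$ satisfies $\int|g^{(j)}|\,d\ell\to0$ as $\nu\to0$, for $j=2,3,4$.
\end{lem}

\begin{proof}
Let $\vartheta=1-\mu$ and $\varrho=|\zeta|$. Take
$$\Theta=\vartheta\varrho+\tfrac1{50}\langle\varrho\rangle+C_1\nu^2\Theta_1,\qquad \Theta_1'=\operatorname{arcsinh}\varrho .$$
Then $G_p=\vartheta\cdot(\varrho+p\cdot\zeta)-p\cdot\zeta+\frac1{50}\langle\varrho\rangle+C_1\nu^2\Theta_1$. The first term vanishes for $\varrho\le e^{1/\nu}$. The factor $\varrho+p\cdot\zeta$ is nonnegative, convex and homogeneous of degree one. Also $0\le\varrho\vartheta'\le C\nu$ and $|(\varrho\p_\varrho)^2\vartheta|\le C\nu^2$.

Hence the Hessian of the first term has radial entry at least $-C\nu^2/\varrho$, mixed entries $O(\nu/\varrho)$, and a nonnegative tangential block. For $\varrho\ge1$, the term $\frac1{100}\langle\varrho\rangle$ adds at least $1/(200\varrho)$ tangentially, and the last term adds at least $C_1\nu^2/(2\varrho)$ radially. This gives convexity for a large absolute constant $C_1$. The gradient bounds follow from
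$$\nabla G_p=-\mu p+(1-\mu)\frac{\zeta}{\varrho}+\frac{\zeta}{50\langle\zeta\rangle}+O(\nu).$$

Next, $g'=-\vartheta g$, and the $\ell$-derivatives of $\vartheta(\phi(\ell))$ are $O(\nu)$. So $|g^{(j)}|\le C(\vartheta^2+\nu)g$ for $\ell\ge1/\nu$, while $g=1$ for $\ell\le1/\nu$. Integrating by parts, $\int\vartheta^2g\le C\nu\int_{1/\nu}^\infty g$. Finally $\nu\log\phi(l/\nu)=\Lambda(l)$ is independent of $\nu$, bounded, and less than $l$ for $l>1$. Therefore
$$\nu\int_{1/\nu}^\infty g\,d\ell=\int_1^\infty e^{-(l-\Lambda(l))/\nu}\,dl\to0 .\qedhere$$
\end{proof}

We fix one admissible value $\nu_0\le1/2$, and denote the corresponding objects by $\phi^0,\Theta^0,G^0_p$.

\subsection{The minimum along $\Sp_\omega$}
Let $\nabla^\perp$ denote the gradient in the directions of $y$ orthogonal to $\omega$.

\begin{prop}\label{fiber}
There is $\kappa>0$ with the following property. For each $\eta>0$ there are $d>0$ and $v,f\in C^\infty(\R^n\setminus\{0\})$, homogeneous of degrees $2$ and $0$, with $v\circ J=v$ and $f=f(s,\tau,t)$. For all $\omega$, $x_0\in\Sp_\omega$ and $|\xi|\le\kappa$, there is $\Sigma\in\mathcal D_\omega$ such that $\psi=\Sigma:D_y^2v+f-\xi\cdot x$ satisfies:
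\begin{itemize}
\item[(i)] $x_0$ is an $\eta$-minimum of $\psi$ on $\Sp_\omega$;
\item[(ii)] $|\nabla^\perp\psi(x_0)|\le\eta$ if $|y_0|\le d$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1 -- The functions.} Let $Z=(z,t)$, $e=Z/|Z|$ and $\sigma=|y|/|Z|$. Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\begin{align*}
\bar\phi(\sigma)&=\phi_\infty+\chi(K\sigma)\big(\phi(-\log\sigma)-\phi_\infty\big),& \zeta&=\bar\phi(\sigma)e,\\
h(\sigma)&=\phi^0(1.1\log(K\sigma)),& \bar h&=\chi(\sigma/\rho)(1-\chi(\sigma))h .
\end{align*}
Thus $\zeta=Z/|y|$ where this vector has length at most $e^{1/\nu}$, and $h=(K\sigma)^{1.1}$ where $K\sigma\le4$.

Define $N(x)>0$ by $\vartheta(|y|/N)+\vartheta(|z|/N)+\vartheta(|t|/N)=1$. Here $\vartheta$ is smooth, vanishes on $[0,\frac12]$, has positive derivative afterwards, and $\vartheta(1)=1$. Then $N$ is smooth, $J$-invariant, homogeneous of degree one, and $N\ge|x|/\sqrt3$. The function $\theta=2sN_s/N$ takes values in $[0,1]$ and vanishes for $|y|\le|x|/4$. Let $X=(y,\delta_0Z)/N$, and set
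\begin{align*}
v_1&=P(y)\cdot\zeta,& f_1&=\Theta(|\zeta|),\\
v_2&=P_0(y)\bar h,& f_2&=1.1\,\Theta^0(\bar h),\\
v_3&=P'(y)\cdot X,& f_3&=\kappa_0|X|^2+C_0\chi(8|y|/|x|),\\
&& f_4&=\rho^{1/20}\sqrt{\sigma^2+\rho^2}\,(1-\chi(\sigma)).
\end{align*}
With $\bar v=v_1+\delta_2v_2+\delta_3v_3$, and $f_5$ defined in Step 4, we take
$$v=\bar v+\bar v\circ J,\qquad f=f_1+\delta_2f_2+\delta_3f_3+f_4+f_5 .$$

Fix $\kappa_0$ so that $\|(0,0,b')\|_\K\le0.01$ for $|b'|\le2\kappa_0$. Then fix absolute constants $\delta_0,C_0,\delta_3,\kappa$, in this order. Given $\eta$, we choose $\delta_2,\nu,1/K,\rho$ small, in this order.

By Lemma \ref{forms}, we may prescribe $(b,b_0,b')=(P,P_0,P')[\Sigma]$ freely in $\K$. Let $p=P(\omega)$ and $p_0=P_0(\omega)$. Set $\psi_i=\Sigma:D_y^2v_i+f_i$ for $i=1,2$, and $\psi_3=\Sigma:D_y^2(v_3+v_3\circ J)+f_3$. By \eqref{prod}, on $\Sp_\omega$ we have
\begin{align*}
\psi_1&=2b\cdot\zeta+\sigma\bar\phi'\,p\cdot e+\Theta(|\zeta|),\\
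\psi_2&=2b_0\bar h+p_0\,\sigma\bar h'+1.1\,\Theta^0(\bar h),\\
\psi_3&=2b'\cdot X+f_3-\theta s^{-1}(v_3+v_3\circ J).
\end{align*}
Thus $\psi_1=2b\cdot\zeta+G_p(\zeta)$ for $K\sigma\ge2$. This identity holds everywhere up to an error $o(1)$ as $K\to\infty$. For $2\rho\le\sigma\le1$, $\psi_2$ equals
$$\hat\psi_2:=2b_0h+1.1\,G^0_{-p_0}(h).$$
In Steps 2 and 3 we show that $x_0$ is an $\eta/2$-minimum on $\Sp_\omega$ of
\begin{equation}\label{sum}
\psi_1+\delta_2\psi_2+f_4+(\delta_3\psi_3-\xi\cdot x).
\end{equation}

\textbf{Step 2 -- The case $|y_0|\ge1/8$.} We may assume that $y_0=|y_0|\omega$. Let $\theta_0=\theta(x_0)$, and take
$$b_0=\tfrac12\theta_0p_0,\qquad b'=\tfrac12\theta_0P'(\omega)-\kappa_0(\omega,0).$$
At $x_0$, the part of $\psi_3$ that is odd in $y$ equals $-2\kappa_0|y_0|/N+O(\delta_0)$. This is at most $-c$ for small $\delta_0$. Let $E=\delta_3\psi_3-\xi\cdot x$. For $\kappa\ll\delta_3$, the even function $\min\{E(y,Z),E(-y,Z)\}$ coincides with $E$ in a fixed neighborhood of $x_0$. There $\zeta$ is a smooth chart, and $|\zeta_0|\le8$. Hence, for some $|a|\le C\delta_3$,
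$$E-E(x_0)\ge a\cdot(\zeta-\zeta_0)-C\delta_3\min\{|\zeta-\zeta_0|^2,|\zeta-\zeta_0|\}\quad\text{on }\Sp_\omega .$$
Take $2b=-\nabla G_p(\zeta_0)-a$. For small $\delta_3$, the convexity in Lemma \ref{profile} shows that $2b\cdot\zeta+G_p(\zeta)+E$ is minimal at $x_0$.

The rest of \eqref{sum} is uniformly small, and it is small in $C^2$ near $x_0$. So (M1) and (M2) apply. The parameters are admissible, because $|b-p/2|\le0.05$ gives
$$\|(b,b_0,b')\|_\K\le\tfrac{\theta_0}2+\sqrt2\Big(\tfrac{1-\theta_0}2+0.05\Big)+0.01<1 .$$

\textbf{Step 3 -- The case $|y_0|\le1/8$.} We shall take $|b|\le0.525$, $|b_0|\le0.6$ and $|b'|\le2\kappa_0$. These parameters are admissible by Lemma \ref{forms}.

For $C_0$ large, $\psi_3\ge2b'\cdot X+\kappa_0|X|^2$ on $\Sp_\omega$. Equality holds on all of $\Sp\cap\{|y|\le1/8\}$. Since $x\in\Sp$ is a smooth function of $X$, for small $\kappa$ we can choose $b'$ so that $\delta_3(2b'\cdot X+\kappa_0|X|^2)-\xi\cdot x$ attains its minimum over $\Sp$ at $x_0$. This takes care of the last term of \eqref{sum}.

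We claim that for a suitable $b$, on $\{\sigma\le1\}$,
\begin{equation}\label{tail}
\psi_1-\psi_1(x_0)\ge a(h-h_0)-o(1)(h-h_0)^2+\xi'\cdot(e-e_0).
\end{equation}
Here $|a|+|\xi'|=o(1)$ as $K\to\infty$, and $a=0$, $\xi'=0$ if $y_0=0$. Moreover $\psi_1\ge\psi_1(x_0)-o(1)$ on all of $\Sp_\omega$.

If $K\sigma_0\ge3$, take $2b=-\nabla G_p(\zeta_0)$. Then $\psi_1\ge\psi_1(x_0)$ where $K\sigma\ge2$. Elsewhere $\psi_1\ge\psi_1(x_0)-o(1)$ and $|h-h_0|\ge1$. This proves the claim in that case.

If $K\sigma_0\le3$, take $2b=-\nabla G_p(\phi_\infty e_0)$. Then $\Psi(e)=2b\cdot\phi_\infty e+G_p(\phi_\infty e)$ is minimal at $e_0$. Where $K\sigma\le4$, the difference $\psi_1-\Psi$ is a function of $(h,e)$ that vanishes for $h\le1$ and tends to zero in $C^2$. Where $K\sigma\ge4$, we have $\psi_1\ge\Psi(e_0)$ and $|h-h_0|\ge1$. The claim follows from Taylor's formula.

The function $G^0_{-p_0}$ is uniformly convex, with slope at most $1.05$. So for large $K$ there is $|b_0|\le0.6$ with
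$$\delta_2\big(\hat\psi_2-\hat\psi_2(x_0)\big)\ge-a(h-h_0)+c\delta_2(h-h_0)^2 .$$
Adding \eqref{tail}, we see that $x_0$ is an $o(1)$-minimum of $\psi_1+\delta_2\hat\psi_2$ on $\{\sigma\le1\}$. It is a true minimum if $y_0=0$.

It remains to account for the cutoff at $\sigma\sim\rho$. Regard $\sigma$ as the smooth signed variable $\omega\cdot y/|Z|$, with $\sigma_0\ge0$. For $|\sigma|\le4\rho$, the function $\psi_1$ depends only on $e$, and
$$|\psi_2-\hat\psi_2|\le C\rho^{1.1},\qquad |\p_\sigma^j(\psi_2-\psi_2|_{\sigma=0})|\le C\rho^{1.1-j}\quad(j\le2),$$
with $C$ independent of $\rho$. For $|\sigma|\le1$, $f_4$ is convex in $\sigma$, with slope at most $\rho^{1/20}$.

If $\sigma_0\ge3\rho$, then on $\{|\sigma|\le2\rho\}$ the function $f_4$ exceeds its tangent line at $\sigma_0$ by $c\rho^{1.05}$. This absorbs $\psi_2-\hat\psi_2$.

If $\sigma_0\le3\rho$, we use instead the parameters $b,b_0$ of the point $x_1=(0,e_0)$. On $\{|\sigma|\le4\rho\}$ we have $\psi_1\ge\psi_1(x_0)$, and $\delta_2\psi_2+f_4$ is convex in $\sigma$ with small slope. On $\{4\rho\le|\sigma|\le1\}$, the function $\psi_1+\delta_2\psi_2$ is at least its value at $x_1$. There $f_4$ exceeds its tangent line at $\sigma_0$ by $c\rho^{1/20}|\sigma|$. This dominates the tangent line of $\delta_2(\psi_2-\psi_2(x_1))$ at $\sigma_0$, which is $O(\rho^{1/10}|\sigma|)$.

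In both cases $x_0$ is an arbitrarily good approximate minimum of $\psi_1+\delta_2\psi_2+f_4$ on $\{|\sigma|\le1\}$. Elsewhere this function is at least its value at $x_0$ minus $C\delta_2$. By (M2), the assertion about \eqref{sum} follows.

\smallskip
\textbf{Step 4 -- The reflected terms.} Let $Y=(y,-t)$ and $q=z/|Y|$. On $\Sp_\omega$,
$$\Sigma:D_y^2(v_2\circ J)=-P_0(z)\,|Y|^{-2}\,|q|\,\bar h'(|q|).$$
This function vanishes for $|q|\ge2$. It is bounded in $C^2$ by an absolute constant, since $P_0$ is quadratic and the functions $(\sigma\p_\sigma)^j\bar h$ are uniformly bounded. After multiplication by $\delta_2$, (M1) applies to it.

Let $\bar g(\ell)=e^{-\ell}\bar\phi(e^{-\ell})$. By Lemma \ref{profile}, $I=\sum_{j=2}^4\int|\bar g^{(j)}|\,d\ell$ is as small as we like if $\nu$ is small and $K$ is large. With $\ell=-\log|q|$, formula \eqref{prod} gives
$$E_1:=\Sigma:D_y^2(v_1\circ J)=|q|\,\bar g'(\ell)\,P(q/|q|)\cdot Y/|Y| .$$
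This function is supported in $\{|q|\le e^{-1/\nu}\}$. In the coordinates $(q,Y/|Y|)$, its derivatives of order at most two are $O(I)$, except for $D^2_qE_1$. If $\Pi_q$ is the projection onto $q^\perp$, then
$$|q|\,D_q^2E_1\ge-C(|\bar g''|+|\bar g'''|)\operatorname{Id}-C|\bar g'|\,\Pi_q .$$

Choose a smooth even convex function $\Gamma$, affine on $[\frac12,\infty)$, such that
$$\Gamma(0)=0,\qquad \varrho\,\Gamma''(\varrho)\ge C_1\sum_{j=2}^4|\bar g^{(j)}(-\log\varrho)|,\qquad \Gamma'\le2C_1I .$$
This is possible because $\bar g=\phi_\infty e^{-\ell}$ for large $\ell$. Integrating, we get $\Gamma'(|q|)\ge C_1|\bar g^{(j)}(\ell)|$ for $j=1,2,3$. So $E_1+\Gamma(|q|)$ is convex in $q$, for a large absolute constant $C_1$. Set $f_5=\Gamma(|q|)(1-\chi(|q|))$. By (M1), every point is a $CI$-minimum of $E_1+f_5$. This proves (i).

For (ii), take $d=\rho/2$. Near $x_0$, the functions $\Sigma:D_y^2v_1$ and $\Sigma:D_y^2v_2$ do not depend on $y$. The functions $f_1,f_2,f_4,f_5$ and $\Sigma:D^2_y(v_2\circ J)$ have $\nabla^\perp=0$ on $\Sp_\omega$. By Step 3, $\delta_3\psi_3-\xi\cdot x$ has a critical point on $\Sp$ at $x_0$. Finally, $\nabla^\perp(\Sigma:D_y^2(v_1\circ J))=O(\sup|\bar g'|)=O(I)$ on $\Sp_\omega$.
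\end{proof}

\subsection{Two solutions of a linear problem}
Let $\mathcal L=\p_t^2+2\p_s$, acting on functions of $(s,\tau,t)$ in $\{t>0\}$. Let $\mathcal W$ be the class of $J$-invariant functions of $(s,\tau,t)$ that are $C^1$ in $\R^n$, smooth in $\{t\ge0\}\setminus\{0\}$, and of the form
$$c\,(s+\tau-t^2)\log|x|+(\text{homogeneous of degree two}).$$

\begin{lem}\label{solve}
If $f(s,\tau,t)$ is smooth in $\{t\ge0\}\setminus\{0\}$ and homogeneous of degree zero in $x$, then $\mathcal Lw=f$ for some $w\in\mathcal W$.
\end{lem}

\begin{proof}
Write $f(x)=\int_0^\infty f_0(\lambda x)\,d\lambda/\lambda$, with $f_0$ supported in an annulus. Extend $f_0$ smoothly and with compact support to negative $s,\tau$, and extend it to $t<0$ by $J$. With $T=s+\tau$ and $D=s-\tau$, solve
$$\p_t^2w_0+2\p_Tw_0+2\operatorname{sgn}(t)\,\p_Dw_0=f_0,\qquad w_0=0\ \text{ for large }T .$$
After a Fourier transform in $D$, this is a heat equation in $(-T,t)$ with a bounded imaginary potential. So its solution is dominated by that of the free heat equation with source $|\hat f_0|$. The same holds for all derivatives in $T$ and $D$. From the equation, $w_0$ is $C^1$ across $\{t=0\}$ and smooth on each side. As a function of $x$, it decays rapidly with all its derivatives. By uniqueness it is $J$-invariant.

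This invariance and the equation give $w_0=a+Q_0+O(|x|^3)$, where $Q_0$ is a multiple of $s+\tau-t^2$. The required function is
$$w(x)=\int_0^\infty\Big[\lambda^{-2}\big(w_0(\lambda x)-a\big)-1_{\{\lambda<1\}}Q_0(x)\Big]\frac{d\lambda}\lambda .\qedhere$$
\end{proof}

The next lemma is where the transmission structure is essential. It gives an arbitrarily large $W_{ss}$ with a source that stays Lipschitz and semiconvex.

\begin{lem}\label{big}
For large $L$ there is $W\in\mathcal W$, with logarithmic coefficient at least $L$, such that the following hold on $\Sp^+$. The constants do not depend on $L$.
\begin{itemize}
\item[(i)] $W_{ss}\ge cL$. On $\{|y|\ge d\}$ we have $|W_{ss}|+|\nabla W_{ss}|\le C_dL$.
\item[(ii)] Let $a$ be supported in $\{|y|\ge d\}$, with $\|a\|_{C^2}\le C'L^{-2}$. If $L$ is large in terms of $d$ and $C'$, then $\mathcal LW+aW_{ss}$ has gradient at most $C$ and Hessian at least $-C$, with $C$ absolute.
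\end{itemize}
\end{lem}

\begin{proof}
For $s,t\ge0$, let
$$U(s,t)=\int_0^\infty\big[e^{-\lambda s-\sqrt{2\lambda}\,t}-1+\sqrt{2\lambda}\,t+\lambda e^{-\lambda}(s-t^2)\big]\frac{d\lambda}{\lambda^2}.$$
Then $\mathcal LU=0$, and $U_{ss}$ is comparable to $(s+t^2)^{-1}$. On $\{t=0\}$ we have $U=s\log s-s$ and $U_t=c_0\sqrt s$, with $c_0>0$. Let
$$V(s,t)=s\log s-s-c_0t\sqrt s,\qquad R=s+t^2,\qquad \rho=e^{-L}.$$
For $t\ge0$, set
$$W=\int_\rho^1\Big[U(s+\lambda^2\tau,t)+V(\tau+\lambda^2R,t)-2\lambda^2t^2\log|x|^2\Big]\frac{d\lambda}\lambda .$$
On $\{t=0\}$, $W$ is symmetric and $W_t$ is antisymmetric in $(s,\tau)$. So the $J$-invariant extension of $W$ is $C^1$. By scaling, the logarithmic term of the bracket is $(1+\lambda^2)(s+\tau-t^2)\log|x|^2$. Thus $W\in\mathcal W$.

The term with $U$ contributes nothing to $\mathcal LW$. Its contribution $W^0$ to $W_{ss}$ is at least $cL$, and is $O(L)$ in $C^2$ on $\{|y|\ge d\}$. Away from $\{z=0\}$, the other contributions to $\mathcal LW$ and $W_{ss}$ carry a factor $\lambda^2$, so they are bounded in $C^2$.

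Near $\{z=0\}$ we use the identities
$$\p_R\int_\rho^1\Phi(\tau+\lambda^2R)\frac{d\lambda}\lambda=\frac{\Phi(\tau+R)-\Phi(\tau+\rho^2R)}{2R},$$
$$\mathcal LG=4G_R+4t^2G_{RR},\qquad \mathcal L(tG)=t(8G_R+4t^2G_{RR})\qquad\text{for }G=G(R,\tau).$$
By homogeneity we may work on the cylinder $\{R=1\}$, where $1-t^2=|y|^2$. Put $\varsigma=|z|^2+\rho^2$. Note that $\rho^2\log\varsigma$ has bounded first and second derivatives. Modulo functions bounded in $C^2$, we find
\begin{align*}
\mathcal LW&\equiv-2|y|^2\varsigma\log\varsigma+c_0t\big[(4-2t^2)\varsigma^{1/2}+t^2\rho^2\varsigma^{-1/2}\big],\\
W_{ss}-W^0&\equiv\tfrac12\varsigma\log\varsigma+c_0t\big[-\tfrac12\varsigma^{1/2}+\tfrac14\rho^2\varsigma^{-1/2}\big].
\end{align*}
The three functions $\varsigma\log\varsigma$, $\varsigma^{1/2}$ and $\rho^2\varsigma^{-1/2}$ are uniformly Lipschitz in $z$. This gives (i), and it bounds all the derivatives in (ii) except the Hessian in $z$. For that Hessian, direct computation gives
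$$D_z^2(-\varsigma\log\varsigma)\ge-C,\qquad D_z^2(\rho^2\varsigma^{-1/2})\ge-D_z^2\varsigma^{1/2},\qquad D_z^2\varsigma^{1/2}\ge0,$$
and also $D_z^2(\rho^2\varsigma^{-1/2})\le2D_z^2\varsigma^{1/2}$. Now $4-3t^2\ge1$, and $|y|$ is bounded below on the support of $a$. So the singular terms have the right sign, also after adding $aW_{ss}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Take $\kappa$ from Proposition \ref{fiber}. Let $\eta$ be a small absolute multiple of $\kappa$, and take the corresponding $v,f,d$. We choose $\eps,\delta,1/L$ small, in this order. Apply Lemmas \ref{solve} and \ref{big} in the variable $t/\eps$. Thus $\mathcal L$ now denotes $\eps^2\p_t^2+2\p_s$, and $\mathcal Lw=f$. Let
$$u=v+w+\delta W .$$
For large $L$ its logarithmic coefficient is positive. Let $\Sigma\ge0$ have trace one, and put $A_\Sigma=\operatorname{diag}(\Sigma,0,\eps^2)$. Then $A_\Sigma:D^2Q=0$, and on $\Sp^+$,
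\begin{equation}\label{dec}
A_\Sigma:D^2u-\xi\cdot x=\psi_\Sigma+\delta\mathcal LW+H\,\Sigma y\cdot y .
\end{equation}
Here $\psi_\Sigma=\Sigma:D_y^2v+\eps^2v_{tt}+f-\xi\cdot x$, and $H=4(w_{ss}+\delta W_{ss})\ge cL$. From now on $c$ and $C$ may depend on everything except $L$. We fix $\delta$ so that, by (M1), every point is an $\eta$-minimum of $\delta(\mathcal LW+aW_{ss})$ for $a$ as in Lemma \ref{big}(ii).

Given $x_0$ and $\xi$, choose $\omega$ with $x_0\in\Sp_\omega$, and take $\Sigma$ from Proposition \ref{fiber}. Let $\Pi$ be the projection onto $\omega^\perp$. Replace $\Sigma$ by $(1-\eps)\Sigma+\eps\Pi/(k-1)$, so that $\Sigma\ge c\Pi$. For small $\eps$, the function $\psi_\Sigma$ satisfies (i) and (ii) of Proposition \ref{fiber} with $2\eta$ in place of $\eta$.

Let $\mathbf n=\nabla^\perp\psi_\Sigma(x_0)$. Comparing $x\in\Sp$ with a nearest point of $\Sp_\omega$, Taylor's formula bounds the error by $C|\Pi y|\,|x-x_0|$. Therefore
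\begin{equation}\label{off}
x_0\text{ is a $3\eta$-minimum of }\ \psi_\Sigma-\mathbf n\cdot y+C|\Pi y|^2\ \text{ on }\Sp .
\end{equation}
If $|y_0|\le d$, then $|\mathbf n|\le2\eta$. Also $H\,\Sigma y\cdot y\ge cL|\Pi y|^2$, with equality at $x_0$. So $x_0$ is a $6\eta$-minimum of \eqref{dec} for large $L$.

If $|y_0|\ge d$, we tilt the kernel of $\Sigma$ to cancel $\mathbf n$. Let $\mathbf e\perp\omega$ solve $2H(x_0)\Sigma\mathbf e=\mathbf n$, so that $|\mathbf e|\le C/L$. Put $j(y)=(\omega\cdot y)/(\omega\cdot y_0)$, and define $\Sigma_1\ge0$ by
$$\Sigma_1y\cdot y=\Sigma(y-j\mathbf e)\cdot(y-j\mathbf e).$$
Then $\operatorname{tr}\Sigma_1=1+O(L^{-2})$. We use $\Sigma_2=\Sigma_1/\operatorname{tr}\Sigma_1$ in \eqref{dec}. Note that $\psi_{\Sigma_2}-\psi_\Sigma=O(1/L)$ in $C^2$.

Let $\bar H=\vartheta H+(1-\vartheta)cL$, where the cutoff $\vartheta$ equals $1$ for $|y|\ge d$ and $0$ for $|y|\le d/2$. Since $\bar H\le H$, with equality at $x_0$, it suffices to treat \eqref{dec} with $\bar H$ in place of $H$. We have
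$$\bar H\,\Sigma_1y\cdot y=\bar H\,\Sigma y\cdot y-\frac{j\bar H}{H(x_0)}\,\mathbf n\cdot y+(\Sigma\mathbf e\cdot\mathbf e)\,j^2\bar H .$$
By Lemma \ref{big}(i), $|j\bar H/H(x_0)-1|\le C|x-x_0|$. Also $|\mathbf n\cdot y|\le C|\Pi y|$. So the sum of the first two terms is at least
$$-\mathbf n\cdot y+cL|\Pi y|^2-CL^{-1}|x-x_0|^2,$$
with equality at $x_0$. The third term equals $\delta aW_{ss}+O(1/L)$ in $C^2$, with $a$ as in Lemma \ref{big}(ii). By \eqref{off}, $x_0$ is again a $6\eta$-minimum of \eqref{dec} for large $L$.

Finally, let $A_*=\operatorname{diag}(\frac1{2k}\operatorname{Id},\frac1{2k}\operatorname{Id},\eps^2)$. Let $\A$ consist of the matrices $\eps^{-2}[(1-\eps')A_\Sigma+\eps'A_*]$, for all $\Sigma\ge0$ of trace one. If $\eps'$ is small, (b) holds, and (c) follows from (M1). Dividing $u$ by its logarithmic coefficient and adjusting $\kappa$ gives (a). \qed

\section{Proof of the main theorems}

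\subsection{Proof of Theorem \ref{A}}
We first claim the following. There is $M$ such that, for each $\eps>0$ and each sufficiently small $r$, there is $\bar\delta>0$ with this property: at every point of $F(u)\cap\overline B_{1/2}$, taken as origin, some $\pi=(0,l)$ with $|\pi|\le M-1$ $\eps$-approximates $u$ at scale $r$.

Consider solutions with flatness tending to zero, and free boundary points converging to a point that we take as origin. By (R3), a subsequence converges in $C^1$ from each side to a solution $u_\infty$ with free boundary $\{x_n=0\}$. By (R2),
$$u_{\infty,\pm}=l_\pm(x')x_n+c_\pm x_n^2+O(|x|^{2+\gamma_0}),$$
with bounded affine functions $l_\pm$, and these polynomials satisfy the equations at the origin. By (R1), $\p_nu_{\infty,\pm}(x',0)=l_\pm+O(|x'|^{1+\gamma_0})$. The free boundary condition then gives $l_+=\sqrt{1+l_-^2}+O(|x'|^{1+\gamma_0})$. So $(0,l_-)$ $Cr^{\gamma_0}$-approximates $u_\infty$ at every small scale $r$, with $C$ uniform. If $Cr^{\gamma_0}\le\eps/2$, the claim follows by contradiction.

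Take $\rho,\eps_0,C_0$ from Lemma \ref{improve} for this $M$. Choose $\eps\ll\eps_0$, then $r$ with $r^\gamma\le\eps_0\eps$, then $\bar\delta$. Apply the lemma repeatedly, with $r_j=\rho^jr$ and $\eps_j=\rho^{j\gamma}\eps$. The ratio $r_j^\gamma/\eps_j$ stays constant, and the total change of $\pi$ is at most $C\eps$. So the hypotheses persist. The parameters converge to some $(G,l)$ with
$$|u_\pm-V_\pm|\le C|x|^{2+\gamma},\qquad |g-G|\le C|x'|^{2+\gamma}.$$
These estimates hold uniformly at all points of $F(u)\cap\overline B_{1/2}$. Hence $g\in C^{2,\gamma}$. \qed

\subsection{Proof of Theorem \ref{C}}
In this proof and the next we may assume that $n=173$. For larger $n$, add variables on which the solution does not depend, and add their Laplacian to the operators. We use Proposition \ref{key} and the matrix $B=\frac1{4k}\operatorname{diag}(\operatorname{Id},\operatorname{Id},0)$. It satisfies $B:D^2Q=1$ and $B:D^2(s-\tau)=0$.

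We also use a convexity remark. Let $\mathcal B$ be a convex set of matrices, let $M(x)$ be a matrix-valued function, and write $\hat x=x/|x|$. The set of $\xi$ such that
\begin{equation}\label{conv}
A:(M(x)-M(x_0))\ge\xi\cdot(\hat x-\hat x_0)\ \text{ for all $x$, for some }A\in\mathcal B,
\end{equation}
is convex. If it comes within $\frac34\kappa$ of every point of $\overline B_\kappa$, then by separation it contains $\xi=0$.

Let $w=|x|^{-\mu}(u_2-Q/\mu)$. This function is nonzero, $C^1$, $J$-invariant and homogeneous of degree $2-\mu$. On $\Sp^+$ we have $D^2w=-D^2Q/\mu+M_\mu$, where $M_\mu\to D^2u$ in $C^2$ as $\mu\to0$. Fix $x_0\in\Sp^+$. For each $A_1\in\A$ there is $|a|\le C\mu$ such that $A=A_1+aB$ satisfies $A:D^2w(x_0)=0$. Let $\mathcal B$ be the convex set of all such matrices.

For small $\mu$, Proposition \ref{key}(c), (M1) and the remark give $A(x_0)\in\mathcal B$ such that $A(x_0):D^2w\ge0$ on $\Sp^+$, with equality at $x_0$. These matrices are uniformly elliptic. Set
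$$\F^+(M)=\inf_{x_0\in\Sp^+}A(x_0):M,\qquad \F^-(M)=\F^+(JMJ).$$
By homogeneity and symmetry, $\F^\pm(D^2w)=0$ in $\{\pm t>0\}$. The transmission condition holds because $w\in C^1$. \qed

\subsection{Proof of Theorem \ref{B}}
\textbf{Step 1 -- The solutions.} Write $x=(x',t)$, and let $h=u_t(x',0)$, which is homogeneous of degree one. Let $\vartheta$ be smooth and homogeneous of degree zero, equal to $1$ near $\{t=0\}$ and to $0$ near the $t$-axis. We choose $\beta$ large, $\eta$ small, $K$ large and $q$ small, in this order. Put $\alpha_+=\sqrt{1+\beta^2}$ and $\alpha_-=\beta$. For small $p\in\R^n$, define $\mathcal G(p)$ by
\begin{equation}\label{G}
(1+|p'|^2)\Big[\frac{\alpha_+^2}{(1-p_n-\mathcal G)^2}-\frac{\alpha_-^2}{(1-p_n)^2}\Big]=1 .
\end{equation}
Then $\mathcal G(p)=-\alpha_+^{-2}p_n+O(|p|^2)$. Set
$$\bar u=u+K(\tau-s)+\eta|x|^{5/2},\qquad \mathbf u=q^3\bar u+t^+\vartheta\,\mathcal G\big(q^3\nabla\bar u(x',0)\big).$$
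The map $X(x)=(x',t-\mathbf u(x))$ is bi-Lipschitz on $B_2$, and its image contains $B_1$. Define $U_q$ by
$$U_q(X(x))=\alpha_\pm t+\tfrac q2t^2\quad\text{for }\pm t\ge0 .$$

As a function of $X$, the coordinate $t$ has gradient $(\nabla_{x'}\mathbf u,1)/(1-\mathbf u_t)$. So \eqref{G} says exactly that $U_q$ satisfies the free boundary condition. The functions $U_q$ are uniformly Lipschitz, $Cq^3$-flat, and $C^1$ up to the free boundary from each side. The free boundary is
$$X_n=-q^3\bar u(X',0)=-q^3|X'|^2\log|X'|+O(|X'|^2),$$
which is not $C^{1,1}$ at the origin.

With $\ell=\log|x|$, the chain rule gives, for $\pm t\ge0$,
$$D^2U_q(X(x))=q\,e_n\otimes e_n+\alpha_\pm q^3\,\mathcal H(x),$$
$$\mathcal H=\ell\,D^2Q+M_\pm(\hat x)+KD^2(\tau-s)+\mathcal R(x).$$
Here $M_-=D^2u$ and $M_+=D^2(u-\alpha_+^{-2}t\vartheta h)$, both evaluated on $\Sp$. The remainder is $\mathcal R=\eta D^2|x|^{5/2}+\mathcal E$, where $|x|^j|D^j\mathcal E|\le C_Kq|x|^{3/4}$ for $j\le2$. For large $\beta$, $M_+$ is as close to $D^2u$ in $C^2(\Sp^+)$ as we like.

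\smallskip
\textbf{Step 2 -- Supporting matrices.} Let $x_0\in B_2\setminus\{0\}$ with $t_0\ge0$. For $A_1\in\A$, let $A=A_1+aB$, where $a$ is determined by $a+A:\p_\ell\mathcal R(x_0)=0$. Since $|x|^{5/2}$ is strictly convex away from the origin,
$$-C\eta|x_0|^{1/2}\le a\le0 .$$
In the coordinates $(\ell,\hat x)$, the function $a\ell+A:\mathcal R$ has zero $\ell$-derivative at $x_0$. Its second $\ell$-derivative is at least $c\eta e^{\ell/2}$. The derivatives of $A:\mathcal R$ of order at most two are $O(\eta e^{\ell/2})$. So its Hessian is at least $-C\eta|d\hat x|^2$. Following geodesics of the half cylinder, we find that $a\ell+A:\mathcal R$ exceeds its value at $x_0$ by at least $\xi'\cdot(\hat x-\hat x_0)$, for some $|\xi'|\le C\eta$.

Apply Proposition \ref{key}(c) and the remark on \eqref{conv}, with $\mathcal B=\A+[-C\eta|x_0|^{1/2},0]B$. We obtain $A=A_q(x_0)\in\mathcal B$ such that $A:\mathcal H$ attains its minimum over $\{t\ge0\}$ at $x_0$. The same argument applies in $\{t\le0\}$, with $J\A J$ in place of $\A$. All these matrices are uniformly elliptic, with $A_{nn}=1$.

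Let $\Delta=A:D^2(\tau-s)$. Then $\Delta\le-1$ for the upper matrices and $\Delta\ge1$ for the lower ones. Since $a\le0$ and $|a\log|x_0||\le C$, we have, with $C$ independent of $K$,
$$A:\mathcal H\ge K\Delta-C\ \text{ on both sides},\qquad |A:\mathcal H(x_0)-K\Delta|\le C .$$
The first bound also holds when $\mathcal H$ comes from another value of $q$. Choose $K$ with $(\alpha_+-\alpha_-)K\ge(\alpha_++\alpha_-)C$. Then $\alpha_\pm A:\mathcal H$ is minimal at $x_0$ over both sides together.

Write $M_q(x)=D^2U_q(X(x))$. For all $x$ and all small $q,q'$, we have shown that
\begin{align}
A_q(x_0):(M_q(x)-M_q(x_0))&\ge0,\label{one}\\
A_q(x_0):(M_{q'}(x)-M_q(x_0))&\ge q'-q-C(q^3+q'^3).\label{two}
\end{align}
Also $A_q(x_0):M_q(x_0)=q+O(q^3)$.

\smallskip
\textbf{Step 3 -- The operator.} Let $q$ range over the numbers $2^{-j}$ with $j\ge j_0$, where $j_0$ is large. Define
$$\F(M)=\inf_{q,\,x_0}\Big[q-q^2+(1-2q)\,A_q(x_0):\big(M-M_q(x_0)\big)\Big].$$
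This operator is concave and uniformly elliptic. At $M=0$ the bracket equals $q^2+O(q^3)$, so $\F(0)=0$.

Let $M=M_{q'}(x)$. If $q\ne q'$, then by \eqref{two} the bracket is at least
$$q'-q'^2+(q-q')^2-C(q^3+q'^3)\ge q'-q'^2 .$$
If $q=q'$, then by \eqref{one} it is at least $q'-q'^2$, with equality for $x_0=x$. Hence $\F(D^2U_q)=q-q^2$ in both phases. Since $U_q$ is a classical solution of \eqref{fb}, it is a viscosity solution. Taking $q$ small proves the theorem. \qed

\end{document}
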